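\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\Bunch}{\mathrm{Bunch}}
\newcommand{\Poor}{\mathrm{Poor}}
\newcommand{\Thin}{\mbox{\tt Thin}}
\newcommand{\ABFS}{\mbox{\tt FT-ABFS}}
\newcommand{\Glow}{G_{\mathrm{low}}}

\begin{document}

\title{Vertex Fault Tolerant Approximate BFS Structures\\ of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an unweighted undirected $n$-vertex graph with a source $s$. An
$f$-fault \emph{approximate BFS structure} of stretch $\alpha$ is a subgraph
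in which, after any $f$ vertices or edges fail, every distance from $s$ is at
most $\alpha$ times the corresponding distance in what remains of $G$. Such a
subgraph may need $\Omega(fn)$ edges for any finite $\alpha$. This paper asks
how small the stretch can be at that size. The best known answers were $2f+1$
for edge faults and $O(\log n)$ for vertex faults, the latter even for $f=2$.

We prove that $O(fn)$ edges suffice for stretch $O(\log^4 f)$, independently
of $n$, against any mixture of vertex and edge faults. This gives the first
structures of linear size and constant stretch for any constant number of
vertex faults, and it improves the dependence on $f$ exponentially for edge
faults. We also show that for vertex faults, $O(fn)$ edges force stretch
$\Omega(\log f)$ whenever $n\ge f^2$. The best stretch of an optimal-size
structure is therefore $(\log f)^{\Theta(1)}$.
\end{abstract}

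\section{Introduction}

\paragraph{Background and Motivation.}
A BFS tree provides shortest routes from a source $s$ with only $n-1$ edges,
but one failure may disconnect it. Protecting these routes exactly is
expensive. A single fault requires $\Theta(n^{3/2})$ edges in the worst case
\cite{PP13}, and a constant number $f$ of faults requires
$\Omega(n^{2-1/(f+1)})$ edges \cite{Par15}. This led Parter and Peleg
\cite{PP14} to protect the distances only approximately. In their terminology,
a subgraph $H\subseteq G$ is an \emph{$f$-fault $(\alpha,\beta)$ \ABFS\
structure} for $s$ if
$$\dist(s,t,H\setminus F)~\le~\alpha\cdot\dist(s,t,G\setminus F)+\beta$$
for every vertex $t$ and every set $F$ of at most $f$ faults. Unless stated
otherwise, we let $F$ contain both vertices and edges. When $\beta=0$ we call
$\alpha$ the \emph{stretch}.

Connectivity alone may force $\Omega(fn)$ edges: if $G$ is a clique and
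$f\le n-2$, then every vertex needs degree $f+1$. The basic question is
therefore how well a subgraph of this size can preserve the distances from $s$.
For edge faults and constant $f$, a $(3(f+1),(f+1)\log n)$ structure with
$O(fn)$ edges was given in \cite{PP14}. Bil\`o, Gual\`a, Leucci and Proietti
\cite{BGLP16} improved this to stretch $2f+1$, for all $f$ and for weighted
graphs.

Both constructions use the fact that $f$ edge faults break the BFS tree into
at most $f+1$ pieces. Every piece on the new route adds a constant to the
stretch, which explains the linear dependence on $f$. A single vertex fault
can break the tree into $n-1$ pieces, and then this approach gives nothing. To
our knowledge, the best stretch known with $O(fn)$ edges for $f\ge2$ vertex
faults is $O(\log n)$. It comes from all-pairs fault tolerant spanners
\cite{BP19} and makes no use of the source.

Our main result (Sec.~\ref{sec:upper}) removes both limitations. For every
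$f\ge 2$, every unweighted undirected graph has an $f$-fault \ABFS\ structure
with
$$O(fn)\mbox{ edges and stretch }O(\log^4 f).$$
The hidden constants are absolute. For constant $f$, the stretch under vertex
faults thus drops from $O(\log n)$ to $O(1)$. For large $f$, the stretch under
edge faults drops from linear in $f$ to polylogarithmic in $f$.

The logarithmic dependence cannot be removed. In Sec.~\ref{sec:lower} we show
that for vertex faults and $n\ge f^2$, structures with $O(fn)$ edges must have
stretch $\Omega(\log f)$. So in this range the best stretch at optimal size is
determined up to a polynomial, and it is governed by $f$ alone. For all-pairs
spanners, in contrast, graphs of high girth force stretch $\Omega(\log n)$ at
linear size even without faults.

Several questions remain open. The exponent of $\log f$ lies between $1$ and
$4$. Our upper bound is for unweighted graphs, as in \cite{PP14}, and our
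lower bound is for vertex faults. Finally, the construction searches over all
fault sets, and we do not know how to carry it out in polynomial time when $f$
is not constant.

\paragraph{Related work.}
For one vertex fault, Baswana and Khanna \cite{BK13} obtained stretch
$1+\epsilon$ with $O(n/\epsilon^3+n\log n)$ edges in unweighted graphs, and
\cite{BGLP14} obtained it with $O(n\log n/\epsilon^2)$ edges in weighted
graphs. For $f\ge\log n$ edge faults, it is shown in \cite{BGLP16}, under the
girth conjecture, that stretch below $(3k+1)/(k+1)$ requires
$\Omega(n^{1+1/k})$ edges. Fault tolerant spanners of general graphs were
introduced in \cite{CLPR10}. For $f$ vertex faults and stretch $2k-1$ they
have $O(f^{1-1/k}n^{1+1/k})$ edges \cite{BDPW18,BP19}. Approximate oracles and
labels for many faults, which need not be subgraphs, are studied in
\cite{HLRS26,Long26}.

The work closest to ours in technique concerns all-pairs
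$(\alpha,\beta)$-spanners with about $n^{1+1/k}$ edges. Without faults,
Ben-Levy and Parter \cite{BLP20} achieved $(O(k^\epsilon),O(k))$, and Chechik
and Lifshitz \cite{CL26} achieved $(O(\log k),O(k))$. Parter, Popova and
Tzalik \cite{PPT26} made the former bound tolerate vertex faults, with a size
overhead of $f^{\exp(1/\epsilon)}$ times polylogarithmic factors. A basic idea
of our construction appears in their work: a sufficiently sparse set of
centers can pay the exponential cost of protecting short paths. The additive
term of these spanners is $\Theta(\log n)$ at near-linear size, so they do not
give a stretch independent of $n$.

We also borrow three standard tools. The hierarchy in Sec.~\ref{sec:long}
follows the near-additive spanners of \cite{EP04,TZ06}. Random deletion, as in
Lemma~\ref{lem:bunch}, goes back to \cite{WY13,DK11}. The voting rule in
Sec.~\ref{sec:reduce} adapts the one of Bodwin, Dinitz and Robelle
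\cite{BDR21}.

\paragraph{Preliminaries.}
Graphs are simple, undirected and unweighted. Logarithms are to base $2$, and
$$\lambda=\lceil\log(2f+2)\rceil .$$
A \emph{fault set} is a set of at most $f$ vertices and edges. For a vertex
set $Z$, let $\dist(u,Z,G)=\min_{z\in Z}\dist(u,z,G)$. Let $\Ball(u,r,G)$ be
the set of vertices within distance $r$ of $u$, and let $G[U]$ be the subgraph
induced by $U$. A failed vertex is at infinite distance from every vertex, and
its balls are empty. For a path $P$, let $|P|$ be its number of edges, and let
$\circ$ denote concatenation. When $H$ and $F$ are clear, $\Span(P)$ denotes
the distance in $H\setminus F$ between the two ends of $P$. We use two
classical results.

\begin{fact}[\cite{Bol65}]\label{f:bol}
Let $X_1,\dots,X_m$ be sets of size at most $a$ and $Y_1,\dots,Y_m$ sets of
size at most $b$, such that $X_i\cap Y_j=\emptyset$ if and only if $i=j$. Then
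$m\le\binom{a+b}{a}$.
\end{fact}

\begin{fact}[\cite{ES63}]\label{f:girth}
For all integers $\delta,g\ge3$ there is a $\delta$-regular graph with girth
at least $g$ and at most $4\delta^g$ vertices.
\end{fact}

\section{FT-ABFS Structures with Constant Stretch}\label{sec:const}

We start with a construction whose size is linear in $n$ but exponential in
$f$. Both the theorem and its tools are needed in Sec.~\ref{sec:upper}.

\begin{theorem}\label{thm:const}
For every $n$-vertex graph $G$, source $s$ and $f\ge1$, there is an $f$-fault
$(14,0)$ \ABFS\ structure of the form $\Glow\cup E'$, where $\Glow$ is an
induced subgraph of $G$ with maximum degree $2^{O(f)}$ and $|E'|=O(fn)$.
\end{theorem}

The idea is as follows. Whichever faults occur, a vertex of high degree has a
neighbor in a very sparse set of \emph{anchors}. There are so few anchors that
each can afford exact replacement paths from $s$, provided these paths are not
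too long. For longer paths we pass to sparser sets of anchors. The errors
incurred in doing so form a convergent series.

\subsection{Protecting short paths}

The three lemmas below hold in every graph $G$, and none of their bounds
depends on $n$.

\begin{lemma}\label{lem:pi}
For every vertex $a$, vertex set $Z$ and integer $h\ge1$, there is a subgraph
$\Pi=\Pi(a,Z,h)$ with at most $\min\{4^{\lambda h},(2h+1)^{f+2}\}$ edges such
that $\dist(a,Z,\Pi\setminus F)=\dist(a,Z,G\setminus F)$ for every fault set
$F$ with $\dist(a,Z,G\setminus F)\le h$.
\end{lemma}
\begin{proof}
Fix $1\le h'\le h$ and consider the paths from $a$ to $Z$ with at most $h'$
edges. Choose an inclusion-minimal subfamily $P_1,\dots,P_m$ such that
whenever one of these paths survives a fault set, some $P_i$ survives it. By
minimality, for every $i$ there is a fault set $F_i$ that misses $P_i$ and
hits all the other $P_j$. Note that $a\notin F_i$. View each path as the set
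of its edges and its vertices other than $a$. Then Fact~\ref{f:bol} gives
$m\le\binom{f+2h}{f}\le\min\{(f+1)^{2h},(2h+1)^f\}$. The union of these
families over all $h'$ has at most $h^2\binom{f+2h}{f}$ edges, as required.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $A$ be a vertex set, let $h\ge1$ and $B\ge2$ be integers, and let
$q=(f+2)\ln(3Bh)/B$. There is a random set $Z\subseteq A$ with the following
properties.
\begin{description}
\item{(a)} Each vertex lies in $Z$ with probability at most $2q$, and each two
distinct vertices lie in $Z$ with probability at most $3q^2$.
\item{(b)} In every outcome, for every $a\in A$ and fault set $F$, if
$\Ball(a,h,G\setminus F)$ contains at least $B$ vertices of $A$, then it
contains a vertex of $Z$.
\end{description}
\end{lemma}
\begin{proof}
If $q\ge1$ take $Z=A$. Otherwise let $Z_0$ contain each vertex of $A$
independently with probability $q$.

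For $a\in A$, build a search tree whose nodes are fault sets and whose root is
$\emptyset$. If $\Ball(a,h,G\setminus F')$ contains at least $B$ vertices of
$A$ at a node $F'$, choose a set $X(F')$ of $B$ of them, together with
shortest paths from $a$ to them in $G\setminus F'$. If moreover $|F'|<f$, give
$F'$ a child $F'\cup\{x\}$ for each of the at most $2Bh$ edges and vertices
$x\ne a$ on these paths. The tree has at most $(3Bh)^f$ nodes.

Call $a$ \emph{unlucky} if $Z_0$ misses some $X(F')$. This has probability at
most $(3Bh)^fe^{-qB}=(3Bh)^{-2}\le q^2$. Let $Z$ consist of $Z_0$ and the
unlucky vertices. Then (a) holds, and (b) is clear for unlucky $a$. For any
other $a$, descend from the root through subsets of $F$ for as long as $F$
hits the chosen paths. The set $X(F')$ is defined at every node visited. At
the last one the paths survive $F$, and one of them ends in $Z_0$.
\end{proof}

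\begin{lemma}\label{lem:bunch}
Given $a$, $A$, $h$ and $B$, let $\Bunch(a)$ be the set of all $b\in A$ for
which there is a fault set $F_b$ such that $\Ball(a,h,G\setminus F_b)$
contains $b$ and contains fewer than $B$ vertices of $A$. Then
$|\Bunch(a)|\le3B(2h+1)^f$.
\end{lemma}
\begin{proof}
For $b\in\Bunch(a)$ fix an $a$--$b$ path $P_b$ in $G\setminus F_b$ with at
most $h$ edges. Delete each edge, and each vertex other than $a$,
independently with probability $1/(2h+1)$. Call $b$ \emph{isolated} if all of
$F_b$ and nothing on $P_b$ is deleted. This has probability at least
$(2h+1)^{-f}/e$. If some $b$ is isolated, then all isolated vertices lie in
$\Ball(a,h,G\setminus F_b)$. Hence there are always fewer than $B$ of them,
and the bound follows by taking expectations.
\end{proof}

\subsection{From anchors to the source}\label{sec:long}

\begin{definition}
A subgraph $H\subseteq G$ is \emph{$(A,R,\alpha)$-anchored} if for every fault
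set $F$, every path $P$ in $G\setminus F$ can be written as
$P_1\circ P_2\circ P_3$ so that
\begin{description}
\item{(1)} $\Span(P_1)+\Span(P_3)\le\alpha(|P_1|+|P_3|)+R$, and
\item{(2)} either $|P_2|=0$, or both ends of $P_2$ are within distance $R$ of
$A$ in $H\setminus F$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:long}
There is an absolute constant $c_0$ for which the following holds. Let $H$ be
$(A,R,\alpha)$-anchored, where $\alpha\ge1$, $R$ is a positive integer and
$|A|\le n\cdot2^{-c_0f\log(2R)}$. Then adding at most $n$ edges turns $H$ into
an $f$-fault $(\alpha+7,3R)$ \ABFS\ structure.
\end{lemma}

\paragraph{Algorithm Description.}
Set $A_0=A$, $R_0=R$, $\alpha_0=\alpha$ and $x_0=c_0f\log(2R)$. For
$j=0,1,\dots$, let
$$h_j=2^{j+2}R_j,\quad B_j=\lceil2^{x_j/2}\rceil,\quad R_{j+1}=3h_j,\quad
x_{j+1}=\tfrac54x_j,\quad \alpha_{j+1}=\alpha_j+5/2^{j+2}.$$
Round $j$ uses Lemmas~\ref{lem:sample} and~\ref{lem:bunch} with the set $A_j$,
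radius $2h_j$ and threshold $B_j$. Let $A_{j+1}$ be a smallest outcome of
Lemma~\ref{lem:sample}. For every $a\in A_j$, add to $H$ the subgraphs
\begin{description}
\item{(i)} $\Pi(a,A_{j+1},2h_j)$,
\item{(ii)} $\Pi(a,\{b\},2h_j)$ for all $b\in\Bunch(a)$, and
\item{(iii)} $\Pi(s,\{a\},2R_{j+1})$.
\end{description}
Once $A_j$ is empty, the rounds add nothing.

\paragraph{Correctness.}
\begin{claim}\label{cl:anch}
The final subgraph $H$ is $(A_j,R_j,\alpha_j)$-anchored for every $j$.
\end{claim}
\begin{proof}
Assume the claim for $j$. Cut a path $P$ in $G\setminus F$ into
\emph{windows} of $h_j$ edges, the last possibly shorter, and split each
window as $W=W_1\circ W_2\circ W_3$ by the claim for $j$. If $|W_2|>0$, let
$a,b\in A_j$ be within distance $R_j$ of the two ends of $W_2$ in
$H\setminus F$. Then $\dist(a,b,G\setminus F)\le|W_2|+2R_j\le2h_j$.

Call $W$ \emph{open} if $|W_2|>0$ and each of $\Ball(a,2h_j,G\setminus F)$ and
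$\Ball(b,2h_j,G\setminus F)$ contains at least $B_j$ vertices of $A_j$. In an
open window, by (i), both ends of $W_2$ are within distance
$R_j+2h_j\le R_{j+1}$ of $A_{j+1}$ in $H\setminus F$. In any other window,
either $|W_2|=0$ or one of $a,b$ is in the bunch of the other. So (ii) gives
$\Span(W_2)\le|W_2|+4R_j$, and hence $\Span(W)\le\alpha_j|W|+5R_j$.

Let $P_2$ run from the start of $W_2$ in the first open window to the end of
$W_2$ in the last one. If no window is open, let $P_1=P$. Put
$\ell=|P_1|+|P_3|$. At most $\ell/h_j+1$ windows lie outside the stretch from
the first open window to the last. Therefore
$$\Span(P_1)+\Span(P_3)\le\alpha_j\ell+5R_j(\ell/h_j+1)+2R_j
\le\alpha_{j+1}\ell+R_{j+1}.\qedhere$$
\end{proof}

Now let $P$ be a shortest $s$--$t$ path in $G\setminus F$, of length $d$. Let
$j$ be the least index with $d\le R_{j+1}$, so $R_j\le\max\{R,d\}$. Split $P$
by Cl.~\ref{cl:anch}. If $|P_2|=0$, then $\Span(P)\le\alpha_jd+R_j$. Otherwise
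the last vertex of $P_2$ is within distance $R_j$ of some $a\in A_j$ in
$H\setminus F$, and $\dist(s,a,G\setminus F)\le d+R_j\le2R_{j+1}$. By (iii) we
can go from $s$ to $a$, then to the end of $P_2$, and then to $t$. In both
cases, since $\alpha_j\le\alpha+3$,
$$\dist(s,t,H\setminus F)\le(d+R_j)+R_j+(\alpha_jd+R_j)\le(\alpha+7)d+3R.$$

\paragraph{Size analysis.}
Let $g_j=(13h_j)^{f+2}$. Each subgraph added in round $j$ has at most $g_j$
edges, and each bunch has at most $3B_jg_j$ vertices. We have
$\log h_j\le\log R+(j+3)^2$, whereas $x_j=(5/4)^jc_0f\log(2R)$. So if $c_0$ is
large enough, then for all $j$ we have $g_j\le2^{x_j/16}$, and the rate $2q$
of Lemma~\ref{lem:sample} is at most $2^{-x_j/4}$. By induction
$|A_j|\le n2^{-x_j}$. Round $j$ thus adds at most
$$|A_j|(2+3B_jg_j)g_j\le8n\cdot2^{-3x_j/8}$$
edges. These numbers sum to at most $n$, and Lemma~\ref{lem:long} follows.
\qed

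\subsection{Removing high degrees}

\begin{proof}[Proof of Thm.~\ref{thm:const}]
Apply Lemma~\ref{lem:sample} with $A=V(G)$, $h=1$ and $B=2^{c_1f}$. For a
large enough constant $c_1$, some outcome satisfies $|Z|\le n2^{-2c_0f}$. Let
$Y$ be the set of vertices of degree at least $B+f$, and let $\Glow$ be the
subgraph induced by the other vertices. Every $y\in Y\setminus Z$ has more
than $f$ neighbors in $Z$, since otherwise failing these neighbors would
contradict Lemma~\ref{lem:sample}(b).

Let $H$ consist of $\Glow$ and the following $O(fn)$ edges. Each
$y\in Y\setminus Z$ keeps $f+1$ edges to $Z$. Each vertex outside $Y$ keeps
$f+1$ of its edges to $Y$, or all of them if it has fewer.

An endpoint of an edge missing from $H$ either lies in $Y$ or has kept $f+1$
edges to $Y$. If it survives $F$, it is therefore within distance $2$ of $Z$
in $H\setminus F$. Given a path, let $P_2$ run from its first missing edge to
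its last. This shows that $H$ is $(Z,2,1)$-anchored. By Lemma~\ref{lem:long},
$n$ more edges yield an $(8,6)$ structure, which has stretch at most $14$.
\end{proof}

\section{Lower Bound for Vertex FT-ABFS Structures}\label{sec:lower}

This section shows that at size $O(fn)$ the stretch must grow with $f$. We use
the blow-up of a high-girth graph, as in the spanner lower bound of
\cite{BDPW18}. The base graph is taken small enough that the faults can also
dictate where the source enters it.

\begin{theorem}\label{thm:lower}
For all $C\ge1$, $f\ge2$ and $n\ge f^2$, there are an $n$-vertex graph and a
source such that every \ABFS\ structure that tolerates $f$ vertex faults and
has at most $Cfn$ edges has stretch $\Omega(\log f/\log(2C))$.
\end{theorem}
\begin{proof}
Let $\delta=\lceil100C\rceil$ and $g=\lfloor\log_\delta(f/8)\rfloor$. We may
assume $g\ge3$, as otherwise the bound is trivial. By Fact~\ref{f:girth} there
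is a $\delta$-regular graph $\Gamma$ with girth at least $g$ and $m\le f/2$
vertices. Let $k=\lfloor f/4\rfloor$. A \emph{gadget} has the following parts.
\begin{description}
\item{(1)} A set $X_u$ of $k$ vertices for each vertex $u$ of $\Gamma$.
\item{(2)} A complete bipartite graph between $X_u$ and $X_v$ for each edge
$(u,v)$ of $\Gamma$.
\item{(3)} A \emph{gate} for each $u$, adjacent to $s$ and to all of $X_u$.
\end{description}
Apart from $s$, a gadget has $m(k+1)\le f^2/4$ vertices. It has at least
$\delta k/4\ge\delta f/32$ edges of type (2) per vertex. Take as many gadgets
as fit, sharing only $s$, and attach the remaining vertices to $s$ as leaves.
The gadgets cover at least $n/2$ vertices, so there are more than $Cfn$ edges
of type (2). Hence a structure $H$ of the given size misses one of them, say
$(x,y)$ with $x\in X_u$ and $y\in X_v$.

In the gadget of this edge, fail all gates except that of $u$, together with
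$X_u\setminus\{x\}$ and $X_v\setminus\{y\}$. These are at most $m+2k\le f$
vertices, and $\dist(s,y,G\setminus F)\le3$. Every $s$--$y$ path in
$H\setminus F$ goes through the gate of $u$ to $x$, and then uses only edges
of type (2). The latter part projects to a $u$--$v$ walk in $\Gamma$ that
avoids the edge $(u,v)$, so it has at least $g-1$ edges. The stretch is thus
at least $(g+1)/3$.
\end{proof}

\section{Upper Bound for Stretch $O(\log^4 f)$}\label{sec:upper}

We now turn to the main result.

\begin{theorem}\label{thm:main}
For every $f\ge2$, every $n$-vertex unweighted undirected graph $G$ and every
source $s$, there is an $f$-fault \ABFS\ structure with $O(fn)$ edges and
stretch $O(\log^4f)$.
\end{theorem}

Most of the work goes into the following lemma, in which some of the edges are
given at no cost.

\begin{lemma}\label{lem:term}
Let $G$ be an $n$-vertex graph whose edges are labeled \emph{free} or
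\emph{costly}, and let $T$ be a set of \emph{terminals} containing both ends
of every costly edge. For every source $s$ and $f\ge1$, there is an $f$-fault
\ABFS\ structure with stretch $O(\lambda^2)$ that has at most
$2n+2^{O(\lambda^2)}|T|$ costly edges.
\end{lemma}

Taking all edges to be costly already gives stretch $O(\log^2f)$ with
$2^{O(\log^2f)}n$ edges.

\paragraph{Overview.}
By Lemma~\ref{lem:pi}, protecting paths of length $h$ costs $2^{O(\lambda h)}$
edges. A set of anchors of density $2^{-Kh}$ can afford this when
$K\gg\lambda$. A vertex is called \emph{rich} if, under every fault set, its
balls grow at rate $2^K$ per step. Stage S1 connects the rich vertices to such
anchors, and shows that the other vertices induce a \emph{thin} subgraph, one
in which all balls are small.

Stage S2 is the heart of the construction. It preserves all distances in a
thin subgraph. Suppose that balls of radius about $2\rho$ have somewhat fewer
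than $B^2$ vertices, and sample centers with density about $1/B$. Then there
are so few pairs of nearby centers that all of them can be connected in a
fault tolerant way. This serves every short path through a vertex whose ball
of radius $\rho$ keeps $B$ vertices under all fault sets. The remaining
vertices induce a subgraph whose balls of radius $\rho$ have roughly $B$
vertices at most, and we recurse on it.

Each step nearly halves both the radius and the logarithm of the ball size.
Their ratio therefore stays $O(K)$ over all $O(\log f)$ levels. To achieve
this we work from large radii to small ones, and keep all paths inside the
current subgraph. The usual bottom-up hierarchy triples the radius whenever it
doubles the exponent, and would lose a power of $f$.

Stage S3 connects the anchors to the source and proves Lemma~\ref{lem:term}.
Lemma~\ref{lem:long} takes over at distance $f^{O(1)}$, and this is why the
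number of levels does not depend on $n$. Finally, Stage S4 spends $O(fn)$
edges on reducing an arbitrary graph to one with very few terminals.

In Stages S1--S3 we work in the setting of Lemma~\ref{lem:term}. The subgraph
$H$ starts with all the free edges, and to \emph{buy} a subgraph is to add it
to $H$. We fix a sufficiently large absolute integer constant $\gamma\ge1024$
and set
$$J=2\lambda+4,\qquad K=\gamma\lambda J .$$
Note that $J$ is even, $8\le J\le4\lambda$ and $2^J\ge f$. Throughout, $G'$ is
an induced subgraph of $G$. When Lemmas~\ref{lem:pi} and~\ref{lem:sample} are
used for $G'$, they are applied inside $G'$.

\subsection{S1: Rich and poor vertices}

A vertex $u$ is \emph{$(\rho,B)$-robust} in $G'$ if
$|\Ball(u,\rho,G'\setminus F)|\ge B$ for every fault set $F$ with
$u\notin F$. Let $\sigma$ be a power of $4$, possibly $1$. The vertex $u$ is
\emph{$\sigma$-rich} in $G'$ if it is $(r,2^{Kr})$-robust for every
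$r\in\{1,4,16,\dots,\sigma\}$. Let $\Poor(G',\sigma)$ be the subgraph of $G'$
induced by the vertices that are not $\sigma$-rich.

A vertex that is not robust has a small ball under one particular fault set.
We first show that the subgraph induced by such vertices has small balls even
without faults.

\begin{lemma}\label{lem:growth}
\begin{description}
\item{(a)} If no vertex of $U$ is $(\rho,B)$-robust in $G'$, then every ball
of radius $\rho$ in $G'[U]$ has at most $2^{\lambda\rho}B$ vertices.
\item{(b)} Every ball of radius $r$ in $\Poor(G',\sigma)$ has at most
$2^{2K(r+\sigma)}$ vertices.
\end{description}
\end{lemma}
\begin{proof}
Let $b(r)$ be the largest size of a ball of radius $r$ in the subgraph under
consideration, so $b(0)=1$. Let $u$ be a vertex of this subgraph, and let $F$
witness that $u$ is not $(\rho,B)$-robust. Consider a path from $u$ in the
subgraph with at most $r$ edges, where $r\ge1$.

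If the path meets $F$, then after at least one step it visits a faulty vertex
or an end of a faulty edge, and there are at most $2f$ such vertices.
Otherwise its first $\rho$ steps, or all of them if it is shorter, lead to a
vertex of $\Ball(u,\rho,G'\setminus F)$. Hence the ball of radius $r$ around
$u$ has at most
\begin{equation}\label{eq:rec}
2f\cdot b(r-1)+B\cdot b(\max\{0,r-\rho\})
\end{equation}
vertices. In (a) we get $b(r)\le2f\,b(r-1)+B$ for $r\le\rho$, so
$b(\rho)\le(2f+1)^\rho B$.

In (b), every $u$ has some $1\le\rho\le\sigma$ for which (\ref{eq:rec}) holds
with $B=2^{K\rho}$. By induction on $r$, each of the two terms of
(\ref{eq:rec}) is at most $2^{-K}\cdot2^{2K(r+\sigma)}$. For the second term,
use the induction hypothesis if $r\ge\rho$, and use $b(0)=1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:rich}
Given $G'$ and $\sigma$, one can choose a set $S\subseteq V(G')$ with
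$|S|\le n2^{-K\sigma/2}$, and buy at most $4^{2\lambda}|T|+2n2^{-K/4}$ edges,
so that the following holds. For every fault set $F$, every path $Q$ in
$G'\setminus F$ can be written as $Q_1\circ Q_2\circ Q_3$, where
\begin{description}
\item{(1)} each of $Q_1$ and $Q_3$ has no edges or lies in
$\Poor(G',\sigma)$, and
\item{(2)} either $|Q_2|=0$, or both ends of $Q_2$ are within distance
$4\sigma$ of $S$ in $(H\cap G')\setminus F$.
\end{description}
\end{lemma}
\begin{proof}
For $r\in\{1,4,\dots,\sigma\}$, let $S_r$ be a smallest outcome of
Lemma~\ref{lem:sample} with $A=V(G')$, $h=r$ and $B=2^{Kr}$. As
$K\ge1024\lambda$, we have $|S_r|\le n2^{-Kr/2}$. Set $S=S_\sigma$. Buy
$\Pi(\tau,S_1,2)$ for every terminal $\tau$ in $G'$, and buy
$\Pi(a,S_{4r},12r)$ for every $r<\sigma$ and $a\in S_r$. The latter subgraphs
have at most $\sum_rn2^{-Kr/2}4^{12\lambda r}\le2n2^{-K/4}$ edges in total.

Suppose that $u$ is within distance $1$ of a $\sigma$-rich vertex in
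$G'\setminus F$. Then $\dist(u,S_r,G'\setminus F)\le r+1\le2r$ for every $r$
as above. We show by induction that $u$ is within distance $4r$ of $S_r$ in
$(H\cap G')\setminus F$.

For $r=1$, follow a shortest path from $u$ to $S_1$ in $G'\setminus F$ for as
long as its edges are free. If it has a costly edge, we stop at a terminal
$\tau$ and continue in $\Pi(\tau,S_1,2)$. For the induction step, let $u$
reach $a\in S_r$ within $4r$ steps. Then
$\dist(a,S_{4r},G'\setminus F)\le4r+8r$, so $u$ reaches $S_{4r}$ within $16r$
steps.

If $Q$ has no $\sigma$-rich vertex, let $Q_1=Q$. Otherwise let $Q_2$ be the
subpath from the first $\sigma$-rich vertex to the last, extended by one edge
on each side where possible.
\end{proof}

\subsection{S2: Thin subgraphs}

For $0\le j\le J$, let $\sigma_j$ be the smallest member of
$\{1,4,16,\dots\}$ that is at least $2^j/J$. Define
$$\rho_0=1,\qquad\rho_{j+1}=2\rho_j+19\sigma_j,\qquad
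x_j=2^j\bigl(130K+(J-j)\gamma\lambda\bigr),\qquad
B_j=2^{x_j-\lambda\rho_j}.$$
Since $\sigma_i\le1+2^{i+2}/J$, we have
$\rho_j=2^j(1+19\sum_{i<j}\sigma_i2^{-i-1})\le64\cdot2^j$. Also,
\begin{equation}\label{eq:x}
130K\cdot2^j\le x_j\le131K\cdot2^j\qquad\mbox{and}\qquad
x_{j+1}=2x_j-2\gamma\lambda2^j .
\end{equation}
A graph is \emph{$j$-thin} if each of its balls of radius $\rho_j$ has at most
$2^{x_j}$ vertices.

\begin{observation}\label{obs:thin}
\begin{description}
\item{(a)} The vertices that are not $(\rho_j,B_j)$-robust in $G'$ induce a
$j$-thin subgraph.
\item{(b)} If $\sigma=2^i$ is a power of $4$ with $i\le J$, then
$\Poor(G',\sigma)$ is $i$-thin.
\item{(c)} Either $\log\sigma_j=0$ or $\log\sigma_j\le j-1$.
\end{description}
\end{observation}
\begin{proof}
Part (a) is Lemma~\ref{lem:growth}(a). Part (b) follows from
Lemma~\ref{lem:growth}(b), as $2K(\rho_i+\sigma)\le130K\sigma\le x_i$. For
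(c), if $\sigma_j>1$ then $\sigma_j<2^{j+2}/J\le2^{j-1}$.
\end{proof}

\paragraph{Algorithm Description.}
Procedure $\Thin(G',0)$ receives a $0$-thin graph and buys all its costly
edges. For $0\le j<J$, procedure $\Thin(G',j+1)$ receives a $(j+1)$-thin graph
and does the following, with $\sigma=\sigma_j$.
\begin{description}
\item{(1)} Apply Lemma~\ref{lem:rich} to $G'$ and $\sigma$, obtaining $S$.
\item{(2)} Apply Lemma~\ref{lem:sample} with $A=V(G')$, $h=\rho_j$ and
$B=B_j$. Call two distinct vertices \emph{close} if their distance in $G'$ is
at most $\rho_{j+1}$. Choose an outcome $Z$ containing the fewest close pairs.
\item{(3)} Buy $\Pi(a,Z,\rho_j+5\sigma)$ for every $a\in S$.
\item{(4)} Buy $\Pi(z,\{z'\},\rho_{j+1})$ for every close pair $z,z'\in Z$.
\item{(5)} Let $U$ be the set of vertices that are not $(\rho_j,B_j)$-robust
in $G'$. Call $\Thin(G'[U],j)$ and $\Thin(\Poor(G',\sigma),\log\sigma)$.
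\end{description}
By Obs.~\ref{obs:thin}, both recursive calls are legal and have a lower level.

\paragraph{Correctness.}
Let $\alpha_j=1+2^{10}jJ$. Let $\beta_0=0$, and let $\beta_j=2^{j+9}$ for
$j\ge1$.

\begin{lemma}\label{lem:thin}
After $\Thin(G',j)$, for every fault set $F$, every path $Q$ in
$G'\setminus F$ satisfies $\Span(Q)\le\alpha_j|Q|+\beta_j$.
\end{lemma}
\begin{proof}
For $j=0$ we have $G'\subseteq H$. Assume the lemma up to level $j$, and
consider $\Thin(G',j+1)$. Cut $Q$ into windows of $\sigma=\sigma_j$ edges, the
last possibly shorter. It suffices to show that every window $W$ satisfies
\begin{equation}\label{eq:win}
\Span(W)\le\alpha_j|W|+2^{j+10}.
\end{equation}
Indeed, there are at most $|Q|/\sigma+1$ windows and $2^j/\sigma\le J$, so
summing (\ref{eq:win}) gives $\alpha_{j+1}|Q|+\beta_{j+1}$. There are two
cases.

Case (C1): $W$ lies in $G'[U]$. Then (\ref{eq:win}) follows from the induction
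hypothesis.

Case (C2): $W$ contains a $(\rho_j,B_j)$-robust vertex $y$. Split $W$ as
$W_1\circ W_2\circ W_3$ by Lemma~\ref{lem:rich}, and let $i=\log\sigma$. By
the induction hypothesis for $\Poor(G',\sigma)$ and Obs.~\ref{obs:thin}(c),
$$\Span(W_1)+\Span(W_3)\le\alpha_i|W|+2\beta_i\le\alpha_j|W|+2^{j+9}.$$
It remains to show that $\Span(W_2)\le2^{j+9}$. Assume $|W_2|>0$. Let
$a,a'\in S$ be within distance $4\sigma$ of the two ends of $W_2$ in
$(H\cap G')\setminus F$.

The vertex $y$ is robust and has not failed, so
$\dist(y,Z,G'\setminus F)\le\rho_j$. Going from $a$ to $W$, along $W$ to $y$,
and on to $Z$ shows that $\dist(a,Z,G'\setminus F)\le\rho_j+5\sigma$. By step
(3), $a$ is within this distance of some $z\in Z$ in $(H\cap G')\setminus F$.
In the same way $a'$ reaches some $z'\in Z$. All these paths lie in $G'$, so
$$\dist(z,z',G'\setminus F)\le2(\rho_j+5\sigma)+2\cdot4\sigma+\sigma
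=\rho_{j+1}.$$
Thus $z$ and $z'$ are equal or close, and step (4) gives
$\dist(z,z',H\setminus F)\le\rho_{j+1}$. Altogether,
$\Span(W_2)\le2(\rho_j+9\sigma)+\rho_{j+1}\le2\rho_{j+1}\le2^{j+8}$.
\end{proof}

\paragraph{Size analysis.}
\begin{lemma}\label{lem:thinsize}
Not counting its recursive calls, a call to $\Thin$ buys at most
$2^{131K}|T|+4n2^{-\gamma\lambda}$ edges.
\end{lemma}
\begin{proof}
In a $0$-thin graph all degrees are at most $2^{x_0}\le2^{131K}$, and every
costly edge is incident to a terminal. So consider level $j+1$, and note that
$K/4\ge\gamma\lambda$. Step (1) is bounded in Lemma~\ref{lem:rich}.

For step (3) we have $\rho_j+5\sigma\le\rho_{j+1}\le128\cdot2^j\le128J\sigma$.
This step therefore buys at most
$$n2^{-K\sigma/2}\cdot2^{256\lambda J\sigma}\le n2^{-K/4}$$
edges.

For step (4), $G'$ is $(j+1)$-thin and so has at most $n2^{x_{j+1}}$ close
pairs. By Lemma~\ref{lem:sample}(a), at most a $3q^2$ fraction of them lie in
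$Z$, where $q=(f+2)\ln(3B_j\rho_j)/B_j\le2^{\lambda+1}x_j/B_j$. By
(\ref{eq:x}), this step buys at most
$$12\cdot4^\lambda x_j^2\cdot n\cdot
2^{x_{j+1}-2x_j+2\lambda\rho_j+2\lambda\rho_{j+1}}
~\le~12\cdot4^\lambda x_j^2\cdot n\cdot2^{(384-2\gamma)\lambda2^j}$$
edges. Since $12\cdot4^\lambda x_j^2=2^{O(\lambda+j+\log\gamma)}$, this is at
most $n2^{-\gamma\lambda}$ when $\gamma$ is large enough.
\end{proof}

\subsection{S3: Reaching the source}

\begin{proof}[Proof of Lemma~\ref{lem:term}]
For every $\sigma\in\{1,4,\dots,2^J\}$, apply Lemma~\ref{lem:rich} to $G$ and
$\sigma$, obtaining a set $S^\sigma$. Call
$\Thin(\Poor(G,\sigma),\log\sigma)$, and buy $\Pi(s,\{a\},5\sigma)$ for every
$a\in S^\sigma$. The last purchase has at most
$n2^{-K\sigma/2}4^{5\lambda\sigma}\le n2^{-K/4}$ edges.

A call at level $j$ generates fewer than $2^{j+1}$ calls, itself included. So
the total purchase is at most $2^{3J}\le2^{12\lambda}$ times the bound of
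Lemma~\ref{lem:thinsize}, which is at most $n+2^{O(\lambda^2)}|T|$ edges.

By Lemmas~\ref{lem:rich} and~\ref{lem:thin}, for each such $\sigma$, every
path $P$ in $G\setminus F$ splits as $P_1\circ P_2\circ P_3$ with
\begin{equation}\label{eq:split}
\Span(P_1)+\Span(P_3)\le\alpha_J(|P_1|+|P_3|)+2^{10}\sigma .
\end{equation}
Moreover, either $|P_2|=0$ or both ends of $P_2$ are within distance $4\sigma$
of $S^\sigma$ in $H\setminus F$. In particular, $H$ is
$(S^{2^J},2^{J+10},\alpha_J)$-anchored. For $\gamma$ large enough,
$K2^J/2\ge c_0f(J+11)$, so Lemma~\ref{lem:long} applies. We add the at most
$n$ edges that it provides.

Let $P$ be a shortest $s$--$t$ path in $G\setminus F$, of length $d\ge1$. If
$d>2^J$, then Lemma~\ref{lem:long} gives
$\Span(P)\le(\alpha_J+7)d+3\cdot2^{J+10}=O(\alpha_Jd)$.

Otherwise choose $\sigma$ with $d\le\sigma<4d$ and split $P$ as in
(\ref{eq:split}). If $|P_2|=0$, then (\ref{eq:split}) bounds $\Span(P)$. If
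not, the last vertex of $P_2$ is within distance $4\sigma$ of some
$a\in S^\sigma$ in $H\setminus F$. Then $\dist(s,a,G\setminus F)\le5\sigma$,
and this distance is preserved in $H\setminus F$. In both cases
$$\Span(P)\le5\sigma+4\sigma+\alpha_Jd+2^{10}\sigma=O(\alpha_Jd).$$
Since $\alpha_J=O(\lambda^2)$, the lemma follows.
\end{proof}

\subsection{S4: Reducing to few terminals}\label{sec:reduce}

We now prove Thm.~\ref{thm:main}. By Thm.~\ref{thm:const}, at the price of a
factor $14$ in the stretch, we may assume that $G=\Glow\cup E'$. Here
$|E'|=O(fn)$, and $\Glow$ has maximum degree $\Delta=2^{O(f)}$. Let
$L=c_2\lambda^2$ for a large integer constant $c_2$.

The plan is to keep $O(fn)$ edges of $\Glow$ so that every other edge has a
short detour or joins two large clusters. The clusters will serve as
terminals. They must overlap little, so that one fault destroys only a few of
them.

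\paragraph{S4.1: A family of vertex sets.}
Color the vertices of $\Glow$ so that any two at distance at most $5L$ get
different colors. This needs only $2^{O(fL)}$ colors. Let $p=1/(16f)$, and
draw $M$ sets of colors, placing each color in each set independently with
probability $p$. By Chernoff's bound and a union bound, for some
$M=O(p^{-3}fL)=O(f^4L)$ there is an outcome in which
\begin{itemize}
\item every color lies in at most $2pM$ of the sets,
\item every two colors lie together in at least $p^2M/2$ of the sets, and
\item every three distinct colors lie together in at most $2p^3M$ of the sets.
\end{itemize}
Let $V_i$ be the set of vertices of $\Glow$ whose color is in the $i$th set.
For an edge $e=(u,v)$ of $\Glow$, let $I_e=\{i\mid u,v\in V_i\}$, so that
$|I_e|\ge p^2M/2$. Let $N_e$ be the set of vertices within distance $5L$ of
both $u$ and $v$ in $\Glow$. An index $i\in I_e$ is \emph{clean} for $F$ if
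$\Glow[V_i\cap N_e]$ contains no faulty vertex and no faulty edge.

\begin{observation}\label{obs:clean}
If $e$ and its ends survive $F$, then at least $3/4$ of the indices in $I_e$
are clean.
\end{observation}
\begin{proof}
Represent a faulty vertex by itself, and a faulty edge by one of its ends
outside $\{u,v\}$. If $i$ is not clean, then $V_i$ contains a representative
$w\in N_e\setminus\{u,v\}$. The colors of $u$, $v$ and $w$ are distinct. Hence
at most $2fp^3M=p^2M/8\le|I_e|/4$ indices are not clean.
\end{proof}

\paragraph{S4.2: A sparse base graph.}
Start with an edgeless graph $H_0$ and scan the edges $e=(u,v)$ of $\Glow$ in
any order. An index $i\in I_e$ is \emph{near} for $e$ if currently
$\dist(u,v,H_0[V_i])\le2L$. It is \emph{large} for $e$ if currently both
$\Ball(u,L,H_0[V_i])$ and $\Ball(v,L,H_0[V_i])$ have at least $2^L$ vertices.
\begin{itemize}
\item If more than $|I_e|/4$ indices are near, declare $e$ \emph{spanned}.
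\item Otherwise, if more than $|I_e|/4$ indices are large, declare $e$
\emph{clustered}.
\item Otherwise, add $e$ to $H_0$.
\end{itemize}

\begin{claim}\label{cl:base}
$H_0$ has $O(fn)$ edges.
\end{claim}
\begin{proof}
Let $E_i$ be the set of added edges $e$ for which $i\in I_e$ was neither near
nor large. Every added edge lies in at least $|I_e|/2\ge p^2M/4$ of these
sets. The set $E_i$ has no cycle of length at most $2L+1$, because $i$ would
have been near for the last edge of such a cycle.

Suppose that $E_i$ has a subgraph of minimum degree at least $3$, and let
$(u,v)$ be its last edge. When this edge was scanned, the rest of the subgraph
was already in $H_0[V_i]$. In that remainder, $u$ and $v$ have degree at least
$2$ and are more than $2L$ apart, and all other vertices have degree at least
$3$. By the girth bound, both balls of radius $L$ had at least $2^L$ vertices.
So $i$ was large, a contradiction.

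Hence $|E_i|\le2|V_i|$, and
$|E(H_0)|\cdot p^2M/4\le\sum_i2|V_i|\le4pMn$. This gives
$|E(H_0)|\le256fn$.
\end{proof}

For each $i$, choose in the final graph $H_0[V_i]$ a maximal family of
disjoint balls of radius $L$, each with at least $2^L$ vertices. Grow a BFS
forest of depth $2L$ in $H_0[V_i]$ from the centers of these balls. The vertex
sets of its trees are the \emph{clusters} of index $i$. Clusters of the same
index are disjoint, and there are at most $Mn/2^L$ clusters over all indices.
By maximality, if $i$ was large for $(u,v)$, then $u$ and $v$ belong to
clusters $C_i(u)$ and $C_i(v)$ of index $i$. Both are contained in
$V_i\cap N_{(u,v)}$, since $4L+1\le5L$.

\paragraph{S4.3: The auxiliary graph.}
The graph $G^*$ has the vertices of $G$ and one new vertex for each cluster.
The new vertices are the terminals. The free edges of $G^*$ are
\begin{itemize}
\item the edges of $E'$ and of $H_0$,
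\item the spanned edges, and
\item an edge $(u,C)$ for each cluster $C$ and each $u\in C$.
\end{itemize}
In addition, whenever two distinct clusters of the same index are joined by an
edge of $\Glow$, we join them by a costly edge in $G^*$. We fix one such edge
of $\Glow$ as the \emph{representative} of the costly edge.

Apply Lemma~\ref{lem:term} to $G^*$ with $f^*=f(M+1)$ faults, obtaining $H^*$.
The output is
$$H=E'\cup H_0\cup\{\mbox{representatives of the costly edges of }H^*\}.$$

\paragraph{Size analysis.}
We have $f^*=O(f^5L)$, so $\log f^*=O(\lambda+\log c_2)$. If $c_2$ is large
enough, then $2^L$ exceeds the product of $M$ and the factor
$2^{O(\log^2f^*)}$ of Lemma~\ref{lem:term}. In that case $G^*$ has at most
$2n$ vertices and $H^*$ has at most $5n$ costly edges. By Cl.~\ref{cl:base},
$H$ has $O(fn)$ edges.

\paragraph{Correctness.}
Fix a fault set $F$ of $G$. Let $F^*$ consist of
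\begin{itemize}
\item the members of $F$ that are present in $G^*$,
\item the clusters containing a faulty vertex or both ends of a faulty edge,
and
\item the costly edges whose representative is faulty.
\end{itemize}
Each fault accounts for at most one cluster or costly edge per index, so
$|F^*|\le f^*$.

\begin{claim}\label{cl:transfer}
For every vertex $t$ of $G$,
\begin{description}
\item{(a)} $\dist(s,t,G^*\setminus F^*)\le3\cdot\dist(s,t,G\setminus F)$, and
\item{(b)} $\dist(s,t,H\setminus F)\le(4L+1)\cdot\dist(s,t,H^*\setminus F^*)$.
\end{description}
\end{claim}
\begin{proof}
For (a), consider an edge $(u,v)$ of $G\setminus F$. If it is not an edge of
$G^*$, then it is clustered. By Obs.~\ref{obs:clean}, some index $i$ is both
large and clean for it. Then neither $C_i(u)$ nor $C_i(v)$ is in $F^*$. If
these clusters differ, the costly edge between them is not in $F^*$ either,
since its representative lies in $\Glow[V_i\cap N_{(u,v)}]$. So $(u,v)$ can be
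replaced by the walk $u,C_i(u),C_i(v),v$, which has at most three edges.

For (b), identify each cluster with its center and consider an edge of
$H^*\setminus F^*$. An edge of $E'\cup H_0$ lies in $H\setminus F$. A spanned
edge has an index that is both near and clean, by Obs.~\ref{obs:clean}, and
hence a detour of length at most $2L$ in $H_0\setminus F$. The tree of a
cluster outside $F^*$ contains no fault. So an edge $(u,C)$ becomes a tree
path of length at most $2L$. A costly edge becomes two such paths joined by
its representative, with at most $4L+1$ edges in all.
\end{proof}

By Cl.~\ref{cl:transfer} and Lemma~\ref{lem:term}, the stretch of $H$ with
respect to the original graph is at most
$$14\cdot3\cdot(4L+1)\cdot O(\log^2f^*)=O(\log^4f).$$
This completes the proof of Thm.~\ref{thm:main}. \qed

\end{document}
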